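\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{nota}{Notation}
\newtheorem*{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\pt}{\partial}
\newcommand{\Lm}{\Lambda}
\newcommand{\N}{\nabla}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\begin{center}\LARGE\bf
Uniqueness for the critical quasi-geostrophic equation with large discontinuous data
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip5mm

\begin{center}
\begin{minipage}{135mm}
\footnotesize
{\sc Abstract.}
We prove that Leray--Hopf solutions of the critical quasi-geostrophic equation in $\R^2$ are unique for piecewise continuous data with jumps of arbitrary size across $C^1$ curves. In particular, every $C^1$ temperature patch generates exactly one solution. More generally, uniqueness holds for data in $L^2\cap L^\infty$ which are close, at small scales, to monotone functions of one variable. We also solve the Riemann problem: a planar front of any strength has a unique evolution, which describes the large time behavior of solutions with the same far field.
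\end{minipage}
\end{center}

\section{Introduction.}

We study the Cauchy problem
\begin{equation}\label{SQG}
\begin{cases}
\pt_t\theta+\Lm\theta+u\cdot\N\theta=0, & t>0,\ x\in\R^2,\\
u=\N^\perp\Lm^{-1}\theta, & t>0,\ x\in\R^2,\\
\theta(0,x)=\theta_0(x), & x\in\R^2,
\end{cases}
\end{equation}
with $\Lm=(-\Delta)^{1/2}$ and $(a_1,a_2)^\perp=(-a_2,a_1)$. The unknown $\theta$ is the surface temperature of a rapidly rotating stratified fluid. Since the equation is a model for temperature fronts (see \cite{CMT}), data with a jump, such as a patch $a\mathbf 1_\Omega$, are among the most natural ones. The equation is invariant under $\theta\mapsto\theta(\lambda t,\lambda x)$. Hence $L^\infty$ is a critical space, and a jump does not become weaker when it is magnified.

We first review what is known on existence and uniqueness. Global weak solutions exist for all $\theta_0\in L^2$ by Resnick \cite{Re} and Marchand \cite{Ma1}. Global regularity is due to Kiselev, Nazarov, Volberg \cite{KNV} and Caffarelli, Vasseur \cite{CV}. By the latter work, two solutions of finite energy can separate only at $t=0$. Well-posedness in critical spaces was shown by Miura \cite{Mi} in $H^1$, by Abidi, Hmidi \cite{AH} in $\dot B^0_{\infty,1}$, and by Wang, Zhang \cite{WZ} in the closure of the Schwartz class in $B^0_{\infty,q}$, $q<\infty$. Iwabuchi and Okazaki \cite{IO} proved that mild solutions are unique in $C([0,T];\dot B^0_{\infty,1})$ with no auxiliary condition, and pointed to $L^\infty$ as the natural space for the problem; see also \cite{IO2,Ok}. Marchand \cite{Ma2} obtained uniqueness under a smallness condition in $L^\infty(0,T;BMO)$. Albritton and Bradshaw \cite{AB} constructed symmetric solutions from large homogeneous data, and proved uniqueness when the data are small.

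All these uniqueness theorems require the datum to be small at small scales, so none of them applies to a large jump. Beyond this regime, Yuzbasioglu \cite{Yu} showed that uniqueness is generic in $L^2(\mathbb T^2)$ in the sense of Baire, by using data which are approximated very rapidly by smooth functions. On the other hand, uniqueness fails for solutions of negative regularity (Buckmaster, Shkoller, Vicol \cite{BSV}), and for Leray--Hopf solutions with an external force (Mengual, Solera \cite{MS}).

The Navier--Stokes equations suggest what to expect. Mild solutions are unique in $C([0,T];L^3(\R^3))$ (see \cite{FLT}), whereas critical data which stay large at small scales can generate several solutions (see \cite{JS,CP,HWY}). Uniqueness for such data must therefore come from the structure of the singularity. The classical example is the point vortex in the plane. Its evolution is unique for every circulation by Gallay, Wayne \cite{GW} and Gallagher, Gallay, Lions \cite{GGL}, and Gallagher, Gallay \cite{GG} deduced uniqueness for all finite measures as initial vorticity. We prove counterparts of these theorems for \eqref{SQG}, with the front in place of the point vortex. Large fronts of scalar conservation laws with critical dissipation were treated by Albritton, Beekie \cite{ABe}. Those equations have a comparison principle and an $L^1$ contraction, neither of which is available for \eqref{SQG}.

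We work with the following class, which contains all Leray--Hopf solutions.

\begin{dfn}\label{def:weak}
Let $T>0$ and $\theta_0\in L^2$. A function $\theta\in L^\infty(0,T;L^2)\cap L^2(0,T;H^{1/2})$ is a \emph{weak solution} of \eqref{SQG} if
$$\int\theta(t)\psi\dd x=\int\theta_0\psi\dd x+\int_0^t\!\!\int\theta\,(u\cdot\N\psi-\Lm\psi)\dd x\dd s$$
for all $t\in[0,T]$ and $\psi\in\mathcal S(\R^2)$.
\end{dfn}

\begin{dfn}
Let $\M$ be the set of functions $m(e\cdot x)$, where $e$ is a unit vector and $m:\R\to\R$ is bounded and non-decreasing. For $f\in L^\infty$ we set
$$\beta(f):=\limsup_{r\to0}\ \sup_{a\in\R^2}\ \inf_{g\in\M}\int_{|x|<1}|f(a+rx)-g(x)|\dd x.$$
\end{dfn}

The main theorem is the following.

\begin{thm}\label{Thm1}
For every $M>0$ there exists $\varepsilon(M)>0$ with the following property. If
$$\theta_0\in L^2\cap L^\infty,\qquad \|\theta_0\|_{L^\infty}\le M,\qquad \beta(\theta_0)\le\varepsilon(M),$$
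then \eqref{SQG} has exactly one weak solution on $[0,T]$ for every $T>0$. In particular, this holds for all $\theta_0\in L^2\cap L^\infty$ with $\beta(\theta_0)=0$, whatever their size.
\end{thm}

\begin{rem}
We have $\beta(\theta_0)=0$ in each of the following cases.
\begin{enumerate}
\item $\theta_0=f_0+\sum_{k=1}^nf_k\mathbf 1_{\Omega_k}$, where the $f_k$ are bounded and uniformly continuous, and the $\Omega_k$ are bounded $C^1$ domains with disjoint boundaries.
\item $\theta_0=\sum_{k=1}^na_k\mathbf 1_{\Omega_k}$, where $a_k>0$ and $\Omega_1\supset\dots\supset\Omega_n$ are bounded $C^1$ domains whose boundaries may touch.
\item $\theta_0$ is the odd extension of a bounded, uniformly continuous function on a half plane. This is the Dirichlet problem without any compatibility condition.
\end{enumerate}
The theorem also allows perturbations which are small in $L^\infty$, and interfaces with a small local Lipschitz constant. It does not cover all bounded data. Sharp corners and transversal crossings of strong fronts are excluded; their blow-ups are large homogeneous data, for which bifurcations are anticipated in \cite{AB}. The constant $\varepsilon(M)$ is obtained by compactness.
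\end{rem}

The second theorem concerns data in $\M$, which do not decay. The velocity is then determined only up to a function of time, which amounts to the choice of a moving frame. Below, $R=\N\Lm^{-1}$ and $\Delta_j$ are the Littlewood--Paley operators.

\begin{dfn}\label{def:adm}
Let $0<T\le\infty$ and $\theta_0\in L^\infty$. A pair $(\theta,u)$ is an \emph{admissible solution} on $(0,T)$ with constant $A$ if the first equation of \eqref{SQG} holds in distributions and
\begin{enumerate}
\item $\theta$ is continuous for $t>0$, $t^k\|\N^k\theta(t)\|_{L^\infty}\le A$ for $0\le k\le3$, and $\theta(t)\to\theta_0$ in $L^1_{\rm loc}$ as $t\to0$;
\item $\N u=\sum_{j\in\Z}\N R^\perp\Delta_j\theta$ and $u(\cdot,0)\in L^1_{\rm loc}([0,T))$.
\end{enumerate}
\end{dfn}

No smallness, decay or symmetry is assumed. We shall see that every weak solution with a bounded datum is admissible, and that every $\theta_0\in L^\infty$ has a global admissible solution.

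\begin{thm}\label{Thm2}
Let $(\theta,u)$ be an admissible solution with $\theta_0\in\M$. Then there is a locally absolutely continuous path $X$ with $X(0)=0$ such that
$$\theta(t,x)=(e^{-t\Lm}\theta_0)(x-X(t)).$$
In particular, up to the choice of the frame, $\frac{2a}\pi\arctan(x_2/t)$ is the only admissible solution with datum $a\,{\rm sgn}\,x_2$, for every $a\in\R$.
\end{thm}

\begin{cor}\label{Cor}
Let $(\theta,u)$ be a global admissible solution such that $\theta_0(x)\to\pm a$ as $x_2\to\pm\infty$, uniformly in $x_1$. Then for every $r>0$,
$$\lim_{t\to\infty}\ \sup_{y\in\R^2}\ \inf_{c\in\R}\ \sup_{|x-y|\le rt}\Big|\theta(t,x)-\frac{2a}\pi\arctan\frac{x_2-c}t\Big|=0.$$
\end{cor}

Near a jump of size $a$ we have $|\N\theta|\sim a/t$. The usual estimate then lets the difference of two solutions grow like $t^{Ca}$, which gives nothing for large $a$. For Theorem \ref{Thm2} we use instead a relative entropy, which combines the momentum with a time dependent Casimir in the spirit of Arnold \cite{Ar} and of \cite{GW,GGL}. The key observation is that this entropy is a supremum of functions which are affine in $\theta$, and so obeys a pointwise inequality in spite of the nonlocal dissipation. For Theorem \ref{Thm1} we show that the difference $w$ of two solutions makes
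$$\int\frac{w^2}{\kappa+\sqrt{\sigma^2+t^2|\N\theta|^2}}\dd x+\frac\delta t\|w\|^2_{\dot H^{-1/2}}$$
non-increasing for small $t$, with suitable constants $\kappa,\sigma,\delta>0$. The second term exploits the cancellation used in \cite{Re,Ma2}, and the weight in the first supplies a damping on the fronts. The monotonicity reduces to a pointwise inequality, which we check on blow-up limits by means of Theorem \ref{Thm2}.

\begin{nota}
We fix a real, radial Littlewood--Paley partition $\phi_j=2^{2j}\phi_0(2^j\cdot)$, $j\in\Z$, as in \cite{BCD}. For $f\in L^\infty$ we put $\Delta_jf=\phi_j*f$ and $R\Delta_jf=(R\phi_j)*f$. We fix a smooth radial $\rho\ge0$ with integral one, supported in the unit ball, and put $\rho_r=r^{-2}\rho(\cdot/r)$. We write $\|\cdot\|_p$ for the $L^p$ norm and $D_u=\pt_t+u\cdot\N$. For bounded $C^2$ functions,
$$\Lm f(x)=\frac1{2\pi}\,{\rm p.v.}\!\int\frac{f(x)-f(y)}{|x-y|^3}\dd y,$$
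and $\Lm h(f)\le h'(f)\Lm f$ if $h$ is convex (C\'ordoba, C\'ordoba \cite{CC}).
\end{nota}

\section{Preliminaries.}

We begin with the smoothing of weak solutions. This part is essentially known, and we include it because the constants must depend on $\|\theta_0\|_\infty$ only. The first lemma is a commutator argument of DiPerna--Lions type \cite{DL}; see also \cite[Remark 2.2]{Yu}.

\begin{lem}\label{lem:ren}
Let $u,f\in L^\infty(0,T;L^2)\cap L^2(0,T;H^{1/2})$ and ${\rm div}\,u=0$. Suppose that $(D_u+\Lm)f=0$ in the sense of Definition \ref{def:weak}. If $h\in C^2(\R)$ is convex, $h(0)=h'(0)=0$, and $h',h''$ are bounded, then $\int h(f(t))\dd x\le\int h(f(0))\dd x$. Consequently $\|f(t)\|_p\le\|f(0)\|_p$ for $p=2,\infty$, and $f$ is determined by $u$ and $f(0)$.
\end{lem}

\begin{proof}
The function $f_r=\rho_r*f$ satisfies
$$(D_u+\Lm)f_r(x)=\int\N\rho_r(y)\cdot\big(u(x)-u(x-y)\big)\big(f(x-y)-f(x)\big)\dd y.$$
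The norm of the right side in $L^1((0,T)\times\R^2)$ is at most
$$C\int_0^T\!\!\int_{|y|<r}\frac{\|u-u(\cdot-y)\|_2\,\|f-f(\cdot-y)\|_2}{|y|^3}\dd y\dd t,$$
which tends to zero with $r$ because $u,f\in L^2(0,T;H^{1/2})$. We multiply by $h'(f_r)$, use $\int h'(f_r)\Lm f_r\dd x\ge0$, and let $r\to0$. For the last assertions, let $h(s)$ increase to $s^2$, or take $h$ vanishing exactly for $|s|\le\|f(0)\|_\infty$.
\end{proof}

The next lemma is the $L^\infty$ to $C^\gamma$ theorem of Caffarelli and Vasseur in scale invariant form.

\begin{lem}[\cite{CV}]\label{lem:CV}
Let $b$ be a smooth divergence free field, bounded together with its derivatives, with $\sup_t\|b(t)\|_{BMO}\le B$. Let $f$ be the solution of $(D_b+\Lm)f=0$ with $f(0)\in\bigcap_kH^k$. Then there are $\gamma\in(0,1)$ and $C$, depending only on $B$, such that
$$|f(t,x)-f(t,y)|\le C\|f(0)\|_\infty(|x-y|/t)^\gamma.$$
\end{lem}

\begin{prop}\label{prop:smooth}
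Let $\theta$ be a weak solution with $\|\theta_0\|_\infty\le M$. Then $\theta(t)\to\theta_0$ in $L^2$ as $t\to0$, $\theta\in C^1((0,T];H^k)$ for all $k\ge0$, and
\begin{equation}\label{smooth}
t^k\|\N^k\theta(t)\|_\infty\le C(k,M),\qquad\|u(t)\|_\infty\le C\|\theta_0\|_2+C(M)\log(2+1/t).
\end{equation}
In particular, $(\theta,u)$ is admissible with a constant depending only on $M$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:ren}, $\|\theta(t)\|_\infty\le M$ and $\|\theta(t)\|_2\le\|\theta_0\|_2$. The second bound and weak continuity give the strong convergence at $t=0$. The first gives $\|u(t)\|_{BMO}\le CM$. Mollify $u$ and $\theta_0$ and solve the linear equation. By the energy bound and the uniqueness in Lemma \ref{lem:ren}, the solutions converge weakly to $\theta$. Hence Lemma \ref{lem:CV} yields
\begin{equation}\label{boot}
\|\Delta_j\theta(t)\|_\infty\le C(s,M)(2^jt)^{-s},\qquad j\in\Z,
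\end{equation}
for $s=\gamma$.

We improve $s$ as in \cite{CW}. Suppose that \eqref{boot} holds for some $s\ge\gamma$, and let $S_ju=\sum_{k<j}\Delta_ku$. In Bony's decomposition of $\Delta_j(u\cdot\N\theta)-S_ju\cdot\N\Delta_j\theta$ we write the high-high part as a divergence, and obtain
\begin{align*}
\|(D_{S_ju}+\Lm)\Delta_j\theta\|_\infty
&\le C\sum_{k\le j+5}2^k\|\Delta_k\theta\|_\infty\sum_{|l-j|\le5}\|\Delta_l\theta\|_\infty+C2^j\sum_{k\ge j-5}\|\Delta_k\theta\|_\infty^2\\
&\le C2^j(2^jt)^{-s-\gamma}.
\end{align*}
At a maximum point of $|\Delta_j\theta|$ we have ${\rm sgn}(\Delta_j\theta)\Lm\Delta_j\theta\ge c2^j\|\Delta_j\theta\|_\infty$, by the frequency localized maximum principle of \cite{WZ}. Integration over $[t/2,t]$ gives
$$\|\Delta_j\theta(t)\|_\infty\le CMe^{-c2^jt/2}+C(2^jt)^{-s-\gamma}.$$
Thus \eqref{boot} holds for all $s\ge0$. Summing over $j$, and using $\|\Delta_ju\|_\infty\le C2^j\|\theta_0\|_2$ for $j<0$, we get \eqref{smooth}. Finally, away from $t=0$, $\theta$ is the unique solution of a linear equation whose drift is bounded with all its space derivatives. The usual energy estimates give the Sobolev regularity.
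\end{proof}

We turn to admissible solutions. Their class is invariant, with the same constant $A$, under rotations, under the dilations $(\theta,u)(\lambda t,\lambda x)$, and under the \emph{changes of frame}
$$\big(\theta(t,x+X(t)),\ u(t,x+X(t))-\dot X(t)\big),\qquad X\in W^{1,1}_{\rm loc}([0,T)).$$
We call a solution \emph{normalized} if $\int\rho(x)u(t,x)\dd x=0$.

\begin{lem}\label{lem:basic}
Let $(\theta,u)$ be admissible. The following hold with $C=C(A)$.
\begin{enumerate}
\item We have $\|\Delta_j\theta(t)\|_\infty+\|R\Delta_j\theta(t)\|_\infty\le C\min\{1,(2^jt)^{-3}\}$ and
\begin{equation}\label{log}
\|\N u(t)\|_\infty\le C/t,\qquad|u(t,x)-u(t,y)|\le C\log(2+|x-y|/t).
\end{equation}
Every trajectory $\dot\xi=u(t,\xi)$ extends continuously to $t=0$.
\item If $2^jt\le1$, then $|D_u\Delta_j\theta|+|D_uR_1\Delta_j\theta|\le C2^j(2^jt)^{-1/2}$.
\item We have $\|\N\rho*u(t)\|_\infty\le C$. The solution can be normalized by a change of frame, and the value of $X$ at one time in $[0,T)$ can be prescribed.
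\end{enumerate}
\end{lem}

\begin{proof}
(1) The first bound is Bernstein's inequality, and \eqref{log} follows by summation over $j$. Hence $|u(t,x)|\le\ell(t)(1+|x|)$ with $\ell\in L^1_{\rm loc}([0,T))$, which gives the claim on trajectories.

(2) For $\chi_j=\phi_j$ or $R_1\phi_j$, the equation gives
$$D_u(\chi_j*\theta)(x)=-(\Lm\chi_j)*\theta(x)+\int\N\chi_j(y)\cdot\big(u(x)-u(x-y)\big)\theta(x-y)\dd y.$$
We apply \eqref{log} and $\log(2+s)\le(2+s)^{1/2}$.

(3) The bound follows from $\|\N R^\perp\Delta_j\rho\|_1\le C2^{-|j|}$. Therefore $\dot X=(\rho*u)(t,X)$ can be solved on $[0,T)$ with any value at a given time, and this frame normalizes the solution.
\end{proof}

\begin{lem}\label{lem:cpt}
Let $(\theta_n,u_n)$ be normalized admissible solutions on $(0,T)$ with a common constant, and let $\theta_n(0)\to\theta_0$ in $L^1_{\rm loc}$. Then there is an admissible solution $(\theta,u)$ with datum $\theta_0$ such that, along a subsequence, $u_n\to u$ and $\N^k\theta_n\to\N^k\theta$ for $k\le2$, locally uniformly in $(0,T)\times\R^2$.
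\end{lem}

\begin{proof}
By \eqref{log} and the normalization, $|u_n(t,x)|\le C\log(2+(1+|x|)/t)$. So $\pt_t\theta_n$ is locally bounded, and the convergence of $\N^k\theta_n$ follows from the Arzel\`a--Ascoli theorem and interpolation. The series for $\N u_n$ converge term by term and are dominated by Lemma \ref{lem:basic} (1). Thus $\N u_n$ converges, and so does $u_n$. It remains to check the initial condition. Since $(D_{u_n}+\Lm)\theta_n^2\le0$, we have for $0\le\psi\in C_c^\infty$ and $t\le1$
$$\Big|\int(\theta_n(t)-\theta_n(0))\psi\dd x\Big|\le C_\psi\sqrt t,\qquad\int\theta_n(t)^2\psi\dd x\le\int\theta_n(0)^2\psi\dd x+C_\psi\sqrt t.$$
Both inequalities pass to the limit, and together they imply $\theta(t)\to\theta_0$ in $L^2_{\rm loc}$.
\end{proof}

Applying this lemma to weak solutions with data $\theta_0\mathbf 1_{\{|x|<n\}}$, normalized with $X(0)=0$, we obtain a global admissible solution for every $\theta_0\in L^\infty$.

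In the next lemma we use the weights $\varphi_\xi(x)=(1+|x-\xi|^2)^{-3/2}$, $\xi\in\R^2$.

\begin{lem}\label{lem:weight}
Let $(\theta,u)$ be admissible and $T<\infty$. Let $f\ge0$ and $g$ be bounded and continuous on $(0,T)\times\R^2$. Suppose that $(D_u+\Lm)f\le g$ in distributions and that $f(t)\to0$ in $L^1_{\rm loc}$ as $t\to0$. Then
$$\sup_\xi\int\varphi_\xi f(t)\dd x\le C(A,T)\int_0^t\sup_\xi\Big|\int\varphi_\xi g(s)\dd x\Big|\dd s.$$
\end{lem}

\begin{proof}
Let $\xi(s)$ be the trajectory of $u$ with an arbitrary end point $\xi(t)$. As $\varphi_\xi$ is a multiple of a Poisson kernel, $|\Lm\varphi_\xi|\le2\varphi_\xi$. By \eqref{log},
$$|D_u\varphi_{\xi(s)}|=\big|(u(s,x)-u(s,\xi(s)))\cdot\N\varphi_{\xi(s)}\big|\le C\log(2+1/s)\varphi_{\xi(s)}.$$
We test the inequality with $\varphi_{\xi(s)}$, first cut off at infinity, and get
$$\frac{\rm d}{{\rm d}s}\int\varphi_{\xi(s)}f\dd x\le C\log(2+1/s)\int\varphi_{\xi(s)}f\dd x+\int\varphi_{\xi(s)}g\dd x.$$
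Since $\xi(s)$ has a limit as $s\to0$, the integral on the left tends to zero. Gr\"onwall's inequality completes the proof.
\end{proof}

\begin{lem}\label{lem:planar}
Let $m$ be non-decreasing with $|m|\le M$. Write $e^{-t\Lm}[m(e\cdot x)]=\bar\theta(t,e\cdot x)$ and $p=\pt_y\bar\theta(t,y)$. Then $p>0$ unless $m$ is constant, and
$$\int_\R p\dd y\le2M,\qquad0\le tp\le M,\qquad|\pt_yp|\le\frac pt,\qquad|\pt_tp|\le\frac pt,\qquad|\pt_y^2p|\le\frac{2p}{t^2}.$$
In particular, $p(t,y')\le e^{|y-y'|/t}p(t,y)$, and $p(t+s,y)\le(1+s/t)p(t,y)$ for $s\ge0$.
\end{lem}

\begin{proof}
We have $p=P_t*{\rm d}m$ with $P_t(y)=t/(\pi(t^2+y^2))$, and ${\rm d}m$ is a non-negative measure of mass at most $2M$. The three differential inequalities hold for $P_t$ by direct computation.
\end{proof}

The last lemma is a form of Calder\'on's commutator estimate. We prove it by Rellich's identity.

\begin{lem}\label{lem:comm}
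If $\Lm^{-1}w\in H^2$ and $a\in W^{1,\infty}(\R^2;\R^2)$, then
$$\Big|\int w\,a\cdot Rw\dd x\Big|\le2\|\N a\|_\infty\|\Lm^{-1/2}w\|_2^2.$$
\end{lem}

\begin{proof}
The function $\Psi(x,s)=e^{-s\Lm}\Lm^{-1}w$ is harmonic for $s>0$. At $s=0$ we have $-\pt_s\Psi=w$ and $\N_x\Psi=Rw$. By Green's formula, the integral equals
$$\iint\N_{x,s}\Psi\cdot\N_{x,s}(a\cdot\N_x\Psi)\dd x\dd s=\iint\Big(\sum_{i,k=1}^2\pt_ia_k\,\pt_i\Psi\,\pt_k\Psi-\frac{{\rm div}\,a}2|\N_{x,s}\Psi|^2\Big)\dd x\dd s.$$
We conclude by $\iint|\N_{x,s}\Psi|^2\dd x\dd s=\|\Lm^{-1/2}w\|_2^2$.
\end{proof}

\section{Proof of Theorem \ref{Thm2}.}

We may assume that $T<\infty$ and, after a rotation, that $\theta_0=m(x_2)$. Let $\bar\theta$ and $p$ be as in Lemma \ref{lem:planar}, and put $w=\theta-\bar\theta(t,x_2)$. In this section the constants depend on $A$ and $T$.

\medskip\noindent{\bf Step 1. The normal velocity is bounded.}
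The kernel $\chi_j=R_1\phi_j$ is odd in $x_1$, so $R_1\Delta_j$ annihilates functions of $x_2$. Hence $R_1\Delta_j\theta(t)\to0$ locally uniformly as $t\to0$. We integrate Lemma \ref{lem:basic} (2) along trajectories and combine the result with Lemma \ref{lem:basic} (1):
$$\|R_1\Delta_j\theta(t)\|_\infty\le C\min\{(2^jt)^{1/2},(2^jt)^{-3}\}.$$
The sum over $j$ is therefore bounded by a constant $V$. It has the same gradient as $u_2$, so the two differ by a function of $t$ in $L^1_{\rm loc}([0,T))$. After a change of frame with $X(0)=0$, we have
\begin{equation}\label{u2}
u_2=\sum_jR_1\Delta_j\theta=\sum_j\chi_j*w,\qquad|u_2|\le V.
\end{equation}
We shall prove that $w=0$ in this frame.

\medskip\noindent{\bf Step 2. Barriers.}
The function $f=\theta-\bar\theta(t,x_2+Vt)$ satisfies
$$(D_u+\Lm)f=-(V+u_2)\,p(t,x_2+Vt)\le0.$$
Thus $(D_u+\Lm)f_+^3\le0$, and $f_+=0$ by Lemma \ref{lem:weight}. A lower bound follows in the same way, and we obtain
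$$\bar\theta(t,x_2-Vt)\le\theta(t,x)\le\bar\theta(t,x_2+Vt).$$
If $m$ is constant, the proof is finished. Otherwise $p>0$, and there is a unique $z=z(t,x)$ such that
$$\theta(t,x)=\bar\theta(t,x_2+z),\qquad|z|\le Vt.$$
It is a smooth function of $t$, $x_2$ and $\theta(t,x)$.

\medskip\noindent{\bf Step 3. The relative entropy.}
For $c\in\R$ we define
$$\eta_c(t,x)=\int_0^c\big(\theta(t,x)-\bar\theta(t,x_2+s)\big)\dd s,\qquad\eta=\sup_{c\in\R}\eta_c.$$
The function $\eta_c$ is concave in $c$, and the supremum is attained at $c=z$. Hence
$$w=\int_0^zp(t,x_2+s)\dd s,\qquad\eta=\int_0^zs\,p(t,x_2+s)\dd s.$$
In these integrals $p(t,x_2+s)/p(t,x_2)\in[e^{-V},e^V]$ by Lemma \ref{lem:planar}. Therefore
\begin{equation}\label{coer}
|w|\le Ct\,p(t,x_2),\qquad w^2\le Cp(t,x_2)\,\eta,\qquad0\le\eta\le Ct.
\end{equation}
For fixed $c$, the equations for $\theta$ and $\bar\theta$ give
$$(D_u+\Lm)\eta_c=-u_2\big(\bar\theta(t,x_2+c)-\bar\theta(t,x_2)\big).$$
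Fix a point $(t,x)$ and take $c=z(t,x)$. Then $\eta\ge\eta_c$ everywhere, with equality at $(t,x)$. At this point we thus have $\Lm\eta\le\Lm\eta_c$. We also have $D_u\eta=D_u\eta_c$ there by the chain rule, for almost every $t$, because $\pt_c\eta_c=0$ at $c=z$. Consequently
\begin{equation}\label{entropy}
(D_u+\Lm)\eta\le-u_2w.
\end{equation}
As $\eta$ is bounded, $C^2$ in $x$ and locally absolutely continuous in $t$, this also holds in distributions.

\medskip\noindent{\bf Step 4. The flux.}
Let $E(t)=\sup_\xi\int\varphi_\xi\eta(t)\dd x$, which is bounded by \eqref{coer}. Fix $t$ and $\xi$, and write $\varphi=\varphi_\xi$. We claim that
\begin{equation}\label{Ij}
I_j:=\Big|\int\varphi\,w\,(\chi_j*w)\dd x\Big|\le C\min\{E,2^{-|j|}\},\qquad j\in\Z.
\end{equation}
Since $\chi_j$ is odd and $|\varphi(x)-\varphi(y)|\le C\min\{1,|x-y|\}(\varphi(x)+\varphi(y))$, we have
\begin{equation}\label{sym}
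\begin{split}
I_j&=\frac12\Big|\iint\chi_j(x-y)\big(\varphi(x)-\varphi(y)\big)w(x)w(y)\dd x\dd y\Big|\\
&\le C\iint|\chi_j(x-y)|\min\{1,|x-y|\}\,\varphi(x)|w(x)||w(y)|\dd x\dd y.
\end{split}
\end{equation}

Let $j\le0$. For every unit square $Q$, \eqref{coer} gives
$$\int_Q|w|\dd x\le C\Big(\int_Qp\dd x\Big)^{1/2}\Big(\int_Q\eta\dd x\Big)^{1/2}\le C\sqrt E.$$
Summing over squares, we get $\int\varphi|w|\dd x\le C\sqrt E$ and $|\chi_j|*|w|\le C\sqrt E$. Moreover $|\chi_j|*|w|\le C2^j$, because $|w|\le Cp$ and $\int|\chi_j(x)|\dd x_1\le C2^j$. This proves \eqref{Ij} for $j\le0$.

Let $j>0$. As $w$ is bounded, \eqref{sym} gives $I_j\le C2^{-j}$. For the other bound we use
$$|\chi_j(h)||h|\le\frac{C2^j}{(1+2^j|h_1|)^2(1+|h|)^2},\qquad\varphi(x)^{1/2}\le C(1+|x-y|)^{3/2}\varphi(y)^{1/2}.$$
With $W(x_1)=\int\varphi^{1/2}|w|\dd x_2$, Young's inequality yields
$$I_j\le C\iint\frac{2^j\,W(x_1)W(y_1)}{(1+2^j|x_1-y_1|)^2}\dd x_1\dd y_1\le C\|W\|_{L^2(\R)}^2.$$
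By \eqref{coer}, $W(x_1)^2\le C\int p\dd x_2\int\varphi\eta\dd x_2$. Hence $I_j\le CE$, and \eqref{Ij} is proved.

\medskip
From \eqref{u2} and \eqref{Ij} we obtain $|\int\varphi_\xi u_2w\dd x|\le CE\log(2+1/E)$, where the right side means zero if $E=0$. Lemma \ref{lem:weight} applied to \eqref{entropy} now gives
$$E(t)\le C\int_0^tE(s)\log\Big(2+\frac1{E(s)}\Big)\dd s.$$
Osgood's lemma (see \cite{BCD}) shows that $E=0$, and then $w=0$ by \eqref{coer}. \hfill$\square$

\begin{proof}[Proof of Corollary \ref{Cor}]
Take any sequences $t_n\to\infty$ and $y_n\in\R^2$. We dilate the solution by $t_n$ and normalize it with $X_n(1)=y_n/t_n$. The new data are $\theta_0(t_n(x+X_n(0)))$. Along a subsequence they converge in $L^1_{\rm loc}$ to a translate of $a\,{\rm sgn}\,x_2$ or to one of the constants $\pm a$. By Lemma \ref{lem:cpt} and Theorem \ref{Thm2}, a further subsequence of $\theta(t_n,y_n+t_nx)$ converges locally uniformly to $\frac{2a}\pi\arctan(x_2-c)$ for some $c\in[-\infty,\infty]$. Since the sequences were arbitrary, the assertion follows.
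\end{proof}

\section{Proof of Theorem \ref{Thm1}.}

Existence is known from \cite{Re,Ma1}. Let $\theta$ and $\tilde\theta$ be weak solutions with the same datum, $\|\theta_0\|_\infty\le M$, and with velocities $u$ and $\tilde u$. We put $w=\theta-\tilde\theta$ and $v=u-\tilde u=R^\perp w$. Then
\begin{equation}\label{diff}
(D_{\tilde u}+\Lm)w=-v\cdot\N\theta.
\end{equation}
Proposition \ref{prop:smooth} justifies the computations below for $t>0$. The assumption on $\beta(\theta_0)$ enters only in Step 4.

\medskip\noindent{\bf Step 1. The relative velocity is bounded.}
We show that, with $C=C(M)$,
\begin{equation}\label{wj}
\|\Delta_jw(t)\|_\infty\le C\min\{(2^jt)^{1/2},(2^jt)^{-3}\},\qquad\|v(t)\|_\infty\le C.
\end{equation}
Let $Z(t)=\int_0^t\|v(s)\|_\infty\dd s$. By \eqref{smooth}, $Z(t)=o(\sqrt t)$ as $t\to0$. We integrate
$$D_u\Delta_jw=D_u\Delta_j\theta-D_{\tilde u}\Delta_j\tilde\theta-v\cdot\N\Delta_j\tilde\theta$$
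along the trajectories of $u$. By Lemma \ref{lem:basic} (2),
\begin{equation}\label{wj2}
\|\Delta_jw(t)\|_\infty\le C(2^jt)^{1/2}+C2^jZ(t)\qquad\text{if }2^jt\le1.
\end{equation}
Together with Lemma \ref{lem:basic} (1), this gives
$$Z'\le C\sum_j\|\Delta_jw\|_\infty\le C+C\sum_{2^jt\le1}\min\{1,2^jZ\}\le C\log\Big(2+\frac Zt\Big)\le C'+\frac Z{2t}.$$
Thus $(t^{-1/2}Z)'\le C't^{-1/2}$, and $Z\le2C't$ with $C'=C'(M)$. Inserting this in \eqref{wj2}, we obtain \eqref{wj}.

\medskip\noindent{\bf Step 2. A weighted energy.}
There is an absolute constant $C_0$ such that, for all $r>0$,
$$\|\N R^\perp e^{-r\Lm}f\|_\infty\le\frac{C_0}r\|f\|_\infty,\qquad\|\N\rho_r*f\|_\infty\le\frac{C_0}r\|f\|_\infty.$$
We choose $K,\delta,L,\kappa>0$, in this order, so that $\delta,\kappa\le1$ and
\begin{equation}\label{const}
K=8C_0M,\qquad2\delta(1+K)^4(1+M)^3\le\frac12,\qquad L=\frac{8C_0}\delta,\qquad\frac{2e^{2L}\kappa}\delta\le\frac12.
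\end{equation}
A further constant $\sigma\in(0,\kappa]$ will be fixed in Step 3. All five depend only on $M$. We set
$$\zeta=t\N\theta,\qquad G=\kappa+\sqrt{\sigma^2+|\zeta|^2},\qquad b=\frac{\zeta^\perp}G,$$
and
$$N(t)=\|\Lm^{-1/2}w(t)\|_2^2,\qquad F(t)=\int\frac{w^2}G\dd x+\frac\delta tN(t).$$
The weak formulation gives $\Lm^{-1}w(t)=-\int_0^t\big(w+R\cdot(u\theta-\tilde u\tilde\theta)\big)\dd s$, and the integrand is bounded in $L^2$. So $N(t)\le\|\Lm^{-1}w(t)\|_2\|w(t)\|_2=O(t)\|w(t)\|_2$. Since $\|w(t)\|_2\to0$, we have
\begin{equation}\label{F0}
\lim_{t\to0}F(t)=0.
\end{equation}

For $f=w/G$ we have the Picone type identity
$$2\int f\Lm w\dd x-\int f^2\Lm G\dd x=\frac1{4\pi}\iint\frac{(f(x)-f(y))^2(G(x)+G(y))}{|x-y|^3}\dd x\dd y\ge0.$$
Using this, \eqref{diff} and $v\cdot\zeta=-Rw\cdot\zeta^\perp$, we obtain
$$t\frac{\rm d}{{\rm d}t}\int\frac{w^2}G\dd x\le-\int\frac{t(D_{\tilde u}+\Lm)G}{G^2}w^2\dd x+2\int w\,b\cdot Rw\dd x.$$
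Next we multiply \eqref{diff} by $\Lm^{-1}w$. Because $v\cdot Rw=0$ pointwise,
$$N'=-2\|w\|_2^2+2\int w\,u\cdot Rw\dd x.$$
Therefore
\begin{equation}\label{F1}
tF'\le-\int\frac{t(D_{\tilde u}+\Lm)G}{G^2}w^2\dd x-2\delta\|w\|_2^2-\frac\delta tN+2\int w\,(\delta u+b)\cdot Rw\dd x.
\end{equation}

We split $u=e^{-Kt\Lm}u+u^\sharp$ and $b=\rho_{Lt}*b+b^\sharp$. As $\Lm u=\N^\perp\theta$, we have
\begin{equation}\label{sharp}
u^\sharp=\int_0^{Kt}e^{-s\Lm}\N^\perp\theta(t)\dd s.
\end{equation}
By Lemma \ref{lem:comm}, $|b|\le1$ and \eqref{const}, the two smoothed fields contribute to the last term of \eqref{F1} at most
$$4C_0\Big(\frac{\delta M}K+\frac1L\Big)\frac Nt=\frac\delta tN.$$
For the remaining part we use $\|Rw\|_2=\|w\|_2$ and
$$2|w||Rw||\delta u^\sharp+b^\sharp|\le\delta|Rw|^2+\Big(2\delta|u^\sharp|^2+\frac2\delta|b^\sharp|^2\Big)w^2.$$
We arrive at
\begin{equation}\label{F2}
tF'\le\int(\Gamma-\delta)w^2\dd x,\qquad\Gamma:=2\delta|u^\sharp|^2+\frac2\delta|b^\sharp|^2-\frac{t(D_{\tilde u}+\Lm)G}{G^2}.
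\end{equation}

The time derivative in $\Gamma$ can be eliminated by the equation for $\theta$:
\begin{equation}\label{DG}
D_{\tilde u}G=\frac\zeta{\sqrt{\sigma^2+|\zeta|^2}}\cdot\Big(\frac\zeta t-\Lm\zeta-\sum_{k=1}^2\zeta_k\N u_k\Big)-v\cdot\N G.
\end{equation}
With \eqref{sharp}, \eqref{DG} and the series for $\N u$, the number $\Gamma(t,x)$ depends only on $t$, $x$, the function $\theta(t,\cdot)\in W^{3,\infty}$ and the vector $v(t,x)$. In this form it is defined without any decay of $\theta$, and it is invariant under dilations and changes of frame. By dominated convergence it has the following continuity property.
\begin{itemize}
\item[(C)] If $\theta_n(1)$ is bounded in $W^{3,\infty}$ and converges in $C^2_{\rm loc}$, and if $v_n(1,0)$ converges, then $\Gamma_n(1,0)$ converges to the value of $\Gamma(1,0)$ for the limits.
\end{itemize}

\medskip\noindent{\bf Step 3. The value of $\Gamma$ on planar fronts.}
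Let $g=m(e\cdot x)\in\M$ with $|m|\le M$. We show that $\sigma$ can be chosen, independently of $g$, so that
\begin{equation}\label{planar}
\Gamma\le\delta/2\qquad\text{if }\theta(t)=e^{-t\Lm}g\text{ and }v\cdot e=0.
\end{equation}
Let $p$ be as in Lemma \ref{lem:planar}, and put
$$q=tp\in[0,M],\qquad H=\frac q{(\kappa+q)^2}.$$
Then $\zeta=qe$, $\N(u\cdot e)=0$ and $v\cdot\N G=0$. So the right side of \eqref{DG} is $\pt_tG$. We write
$$G=\kappa+q+G_1,\qquad G_1=\sigma h(q/\sigma),\qquad h(s)=\sqrt{1+s^2}-s.$$
On $[0,\infty)$ we have $0\le h\le1$, and $sh'$, $s^2h''$ are bounded. Lemma \ref{lem:planar} therefore gives $|G_1|+t|\pt_tG_1|+t^2|\N^2G_1|\le C\sigma$, and hence $t|\Lm G_1|\le C\sigma$. In this step $C$ is absolute. Since $t(\pt_t+\Lm)q=q$, we obtain
\begin{equation}\label{p1}
\frac{t(\pt_t+\Lm)G}{G^2}\ge H-\frac{C\sigma}{\kappa^2}.
\end{equation}
By \eqref{sharp} and Lemma \ref{lem:planar}, $|u^\sharp|=\int_0^{Kt}p(t+s,e\cdot x)\dd s\le(1+K)^2q$. As $q^2\le(1+M)^3H$, it follows from \eqref{const} that
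\begin{equation}\label{p2}
2\delta|u^\sharp|^2\le H/2.
\end{equation}
Finally, $b$ differs from $e^\perp q/(\kappa+q)$ by at most $\sigma/\kappa$. If $q'$ is the value of $q$ at a point within distance $Lt$, then $e^{-L}q\le q'\le e^Lq$, and so
$$\Big|\frac q{\kappa+q}-\frac{q'}{\kappa+q'}\Big|=\frac{\kappa|q-q'|}{(\kappa+q)(\kappa+q')}\le\min\{1,e^{2L}\kappa H\}.$$
Hence $|b^\sharp|\le\min\{1,e^{2L}\kappa H\}+2\sigma/\kappa$, and by \eqref{const}
\begin{equation}\label{p3}
\frac2\delta|b^\sharp|^2\le\frac2\delta\Big(e^{2L}\kappa H+\frac{8\sigma}\kappa\Big)\le\frac H2+\frac{16\sigma}{\delta\kappa}.
\end{equation}
From \eqref{p1}--\eqref{p3} we get $\Gamma\le C\sigma/(\delta\kappa^2)$. We fix $\sigma$ so small that \eqref{planar} holds.

\medskip\noindent{\bf Step 4. Blow-up.}
We claim that there is $\varepsilon(M)>0$ such that, if $\beta(\theta_0)\le\varepsilon(M)$, then for some $t_0>0$
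\begin{equation}\label{claim}
\Gamma(t,x)\le\delta\qquad\text{for all }0<t\le t_0,\ x\in\R^2.
\end{equation}
Suppose not. Then for every $n$ there are a datum $\theta_{0,n}$ with $\|\theta_{0,n}\|_\infty\le M$ and $\beta(\theta_{0,n})\le n^{-3}$, and two weak solutions with this datum, for which $\sup_x\Gamma(t,x)>\delta$ at arbitrarily small times. We choose $(t_n,x_n)$ with $\Gamma(t_n,x_n)>\delta$, and with $t_n$ so small that the solutions exist on $[0,2t_n]$ and
\begin{equation}\label{flat}
\sup_a\inf_{g\in\M}\int_{|x|<1}|\theta_{0,n}(a+nt_nx)-g(x)|\dd x<2n^{-3}.
\end{equation}

We dilate both solutions by $t_n$. Then we normalize them by frames $X_n$ and $\tilde X_n$ with $X_n(1)=\tilde X_n(1)=x_n/t_n$, and call the results $\theta_n$ and $\tilde\theta_n$. They are admissible on $(0,2)$ with a constant depending only on $M$. The two frames agree at time $1$, and so
\begin{equation}\label{contra}
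\Gamma_n(1,0)>\delta,
\end{equation}
where $\Gamma_n$ is formed with $\theta_n(1)$ and
$$v_n(1)=\sum_jR^\perp\Delta_j\big(\theta_n(1)-\tilde\theta_n(1)\big).$$
The initial data are $f_n(x)=\theta_{0,n}(t_n(x+X_n(0)))$ and $f_n(x+y_n)$, with $y_n=\tilde X_n(0)-X_n(0)$. By Lemma \ref{lem:basic} (3) and \eqref{wj},
$$\Big|\frac{\rm d}{{\rm d}t}(\tilde X_n-X_n)\Big|\le C|\tilde X_n-X_n|+C.$$
Thus $y_n$ is bounded, and we may assume that $y_n\to y$.

By \eqref{flat} there are $g_n=m_n(e_n\cdot x)\in\M$ with $\int_{|x|<n}|f_n-g_n|\dd x<2/n$. After truncation, $|m_n|\le M$. By Helly's theorem, along a subsequence, $e_n\to e$ and $g_n\to g=m(e\cdot x)\in\M$ almost everywhere. Hence
$$f_n\to g,\qquad f_n(\cdot+y_n)\to g(\cdot+y)\qquad\text{in }L^1_{\rm loc}.$$
We apply Lemma \ref{lem:cpt} and Theorem \ref{Thm2} to both sequences. Along a subsequence, $\theta_n(1)$ and $\tilde\theta_n(1)$ converge in $C^2_{\rm loc}$ to two translates of $e^{-\Lm}g$. The difference $w_\infty$ of the limits is a function of $e\cdot x$. The series for $v_n(1,0)$ is dominated by \eqref{wj}, and therefore
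$$v_n(1,0)\to v_\infty:=\sum_jR^\perp\Delta_jw_\infty(0),\qquad v_\infty\cdot e=0.$$
Now (C) and \eqref{planar} give $\lim_n\Gamma_n(1,0)\le\delta/2$. This contradicts \eqref{contra}, and \eqref{claim} is proved.

\medskip
By \eqref{F2} and \eqref{claim}, $F$ is non-increasing on $(0,t_0]$. In view of \eqref{F0} it vanishes there, so $w=0$ on $[0,t_0]$. For $t\ge t_0$, \eqref{diff} and \eqref{smooth} give
$$\frac{\rm d}{{\rm d}t}\|w\|_2^2\le2\|\N\theta\|_\infty\|w\|_2^2\le\frac{C(M)}{t_0}\|w\|_2^2.$$
Hence $\theta=\tilde\theta$ on $[0,T]$. \hfill$\square$

\end{document}
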